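\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\tV}{\widetilde V}
\newcommand{\tH}{\widetilde H}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Threshold estimates by a finite rank perturbation]{Dispersive estimates in $\R^3$ with threshold singularities, by a finite rank perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beceanu's dispersive estimates for $H=-\Delta+V$ in $\R^3$ with zero energy eigenstates and resonances. A finite rank perturbation makes zero a regular point, and Krein's formula reduces the threshold analysis to inverting one matrix. The argument covers all threshold types at once, needs two fewer powers of decay of $V$ when zero is an eigenvalue, and corrects a constant in the leading term.
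\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classification of exceptional Hamiltonians}
Let $V$ be a real function in the Lorentz space $L^{3/2,1}(\R^3)$, and define $H=-\Delta+V$ by its quadratic form on $H^1$. Our subject is the decay of $e^{-itH}P_c$ for $t>0$, where $P_c$ projects onto the continuous subspace of $H$.

For $\im\lambda\ge0$ and integers $m\geq 0$, let $G(\lambda)$ and $D_m$ be the operators of convolution with
$$
G(\lambda,x)=\frac{e^{i\lambda|x|}}{4\pi|x|},\qquad D_m(x)=\frac{|x|^{m-1}}{4\pi\, m!}.
$$
Thus $G(\lambda)$ is the free resolvent at energy $\lambda^2$, and its Taylor series is $\sum(i\lambda)^mD_m$. The zero energy states and the zero energy eigenfunctions form the spaces
$$
\M=\{\phi\in L^\infty\mid \phi+D_0V\phi=0\},\qquad \E=\M\cap L^2.
$$
We write $P_0$ for the orthogonal projection onto $\E$. Elements of $\M\setminus\E$ are called resonances. In the terminology of \cite{JeKa}, $H$ is \emph{generic} if $\M=\{0\}$. Otherwise it is \emph{exceptional}: of the first kind if $\E=\{0\}$, of the second kind if $\E=\M$, and of the third kind in the remaining case.

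\subsection{Main result}
Write $\la f,g\ra=\int fg$, and let $f\otimes g$ be the operator with kernel $f(x)g(y)$. If $\M\ne\E$, the \emph{canonical resonance} is the real $\phi_0\in\M\setminus\E$ such that
\begin{equation}\label{canon}
\la V\phi_0,D_2V\psi\ra=0\quad\text{for all }\psi\in\E.
\end{equation}
It exists and is unique up to a factor (see Section \ref{aux}), and the factor cancels in $R(t)$ below. Put
\begin{gather*}
\omega_t=\frac{e^{-3\pi i/4}}{\sqrt{\pi t}},\qquad a=\frac{4\pi i}{\la V,\phi_0\ra^2},\qquad \zeta_t(x)=e^{i|x|^2/4t}\phi_0(x),\\
\mu_t(x)=\frac i{|x|}\int_0^1\big(e^{i|x|^2/4t}-e^{i|\theta x|^2/4t}\big)\,d\theta,
\end{gather*}
and
\begin{equation}\label{RS}
\begin{aligned}
R(t)&=\omega_t\,a\;\zeta_t\otimes\zeta_t,\\
S(t)&=\omega_t\big(-iP_0VD_3VP_0+2\mu_tD_2VP_0+2P_0VD_2\mu_t\big).
\end{aligned}
\end{equation}
We set $R(t)=0$ if there is no resonance. Of course $S(t)=0$ if $\E=\{0\}$.

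\begin{theorem}[Main result]\label{main}
Let $V\in L^{3/2,1}$ be real, $t>0$, $\frac1p+\frac1{p'}=1$ and $f\in L^2$.

{\rm(a)} With no assumption at zero energy,
$$
\|e^{-itH}P_cf\|_{L^{3,\infty}}\les t^{-1/2}\|f\|_{L^{3/2,1}},
$$
and for $3/2<p\le2$
$$
\|e^{-itH}P_cf\|_{L^{p'}}\les t^{-\frac32(\frac1p-\frac1{p'})}\|f\|_{L^p}.
$$

{\rm(b)} Suppose that
\begin{equation}\label{D}
\la x\ra^2V\in L^{3/2,1}.
\end{equation}
Then $e^{-itH}P_c=Z(t)+R(t)+S(t)$, where for $1\le p<3/2$
$$
\|Z(t)f\|_{L^{p'}}\les t^{-\frac32(\frac1p-\frac1{p'})}\|f\|_{L^p}.
$$

{\rm(c)} If \eqref{D} holds and $\E\subset L^1$, then {\rm(b)} remains true with $S(t)$ omitted.
\end{theorem}

For the first kind this is the main result of Beceanu \cite[Proposition 1.1]{Bec}. For the second and third kinds, that result assumes $\la x\ra^2V\in L^{3/2,1}$ in (a) and $\la x\ra^4V\in L^{3/2,1}$ in (b) and (c), so Theorem \ref{main} is stronger.

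Two formulas differ from those printed in \cite{Bec}. First, the last two terms of $S(t)$ appear there without the factor $2$. This correction is forced. Proposition \ref{coef} shows that the printed version holds exactly when $\int xV\psi\,dx=0$ for all $\psi\in\E$, and that it fails for some $V\in C_c^\infty$. Second, for the third kind the resonance has the form $\phi_0=\psi+P_0VD_2V\psi$, as in \cite{JeKa,Yaj2}. In \cite{Bec} it is specified only inside a proof, with a minus sign, although the matrix computed there sums to the expression with a plus sign.

\subsection{History of the problem}
Rauch \cite{Rau}, Jensen--Kato \cite{JeKa} and Murata \cite{Mur} described the evolution in weighted $L^2$ spaces, where a singularity at zero can slow the decay from $t^{-3/2}$ to $t^{-1/2}$. For generic $H$, the $L^1\to L^\infty$ estimate is due to Journ\'e--Soffer--Sogge \cite{JSS}. It was extended to almost critical potentials by Goldberg \cite{Gol1}, and to a scaling-critical class by Beceanu--Goldberg \cite{BeGo}.

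For exceptional $H$, expansions from $L^1$ to $L^\infty$ were found by Erdo\u gan--Schlag \cite{ErSc} and Yajima \cite{Yaj1}. The form of $R(t)$ and $S(t)$ comes from \cite{Yaj1}. Goldberg \cite{Gol2} showed that integrable eigenfunctions do not slow the decay. Beceanu \cite{Bec} weakened Yajima's hypotheses by working in Wiener algebras. His proof makes four separate expansions of the resolvent, two of them by nested Feshbach inversions, and imports oscillatory integral estimates from \cite{Yaj1}.

The proof below rests on three observations.

1. There is a symmetric finite rank operator $K$ such that $V+K$ annihilates $\M$. Zero is then a regular point for $\tH=H+K$. Since $\tH$ is self-adjoint, the regular part of the evolution is bounded on $L^2$ by the spectral theorem, and no smoothing estimates are needed.

2. The resolvents of $H$ and $\tH$ differ by a finite rank term governed by one matrix $F(\lambda)$. After its rows are divided by $\lambda$ or $\lambda^2$, this matrix is invertible at zero, whatever the kind of $H$.

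3. For an eigenfunction $\phi$, the identity $\int V\phi=0$ can be used in both variables of $F$. This accounts for the weaker hypotheses.

Several ingredients are borrowed. The inversion in Section \ref{reg} follows Beceanu--Goldberg \cite{BeGo}, with a softer argument at high energy. The exclusion of positive resonances is Agmon's argument, in the $L^1$ form of \cite{GoSc} and \cite{Gol3}. Adding a finite rank operator to restore invertibility goes back at least to \cite{JeNe}. Krein's formula has been used to prove dispersive estimates for finite rank perturbations of $-\Delta$, for instance in \cite{CHZ}. The decay in Lemma \ref{states} is obtained by a variant of an argument in \cite{Bec}; see also \cite{Gra}. The two explicit integrals in the proof of (b) are of the type treated in \cite{Yaj1}. Apart from textbook results, the only statement we use without proof is Theorem \ref{IJ}.

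\section{Proof of the statements}

\subsection{Notations}
We take $\la x\ra=1+|x|$, write $\|\cdot\|_{p,q}$ for Lorentz norms, and denote $\partial_\lambda$ by a prime. Let
$$
X=L^1\cap L^{3/2,1},\qquad Y=L^{3,\infty}\cap L^\infty .
$$
Note that $X\subset L^{6/5}\subset H^{-1}$. The space $L^{3,\infty}$ is dual to $L^{3/2,1}$ and contains $|x|^{-1}$, so the following maps are bounded:
\begin{equation}\label{maps}
\begin{aligned}
G(\lambda)&:L^1\to L^{3,\infty},&\qquad G(\lambda)&:L^{3/2,1}\to L^\infty,\\
V&:L^{3,\infty}\to L^1,& V&:L^\infty\to L^{3/2,1}.
\end{aligned}
\end{equation}
The first two bounds are uniform in $\lambda$, and the last two are $\les\|V\|_{3/2,1}$. We also use the density of $C_c$ in $L^{3/2,1}$ and the inequality
\begin{equation}\label{lip}
|G(\lambda,x)-G(\mu,x)|\le|\lambda-\mu|/4\pi .
\end{equation}

\begin{theorem}[Ionescu--Jerison \cite{IoJe}]\label{IJ}
Let $V\in L^{3/2}(\R^3)$ be real and $E>0$. If $u\in H^1$ and $(-\Delta+V)u=Eu$, then $u=0$.
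\end{theorem}

Since $V$ is form compact, the essential spectrum of $H$ is $[0,\infty)$. Hence $P_c=1_{(0,\infty)}(H)$.

\subsection{Auxiliary results}\label{aux}

\begin{lemma}\label{compact}
On each of $L^1$ and $X$, the operator $VG(\lambda)$ is compact and depends continuously in norm on $\lambda$, for $\im\lambda\ge0$.
\end{lemma}

\begin{proof}
By \eqref{maps} and density we may assume $V\in C_c$. The operator $G(\lambda)$ maps $L^1$ boundedly to $W^{1,5/4}_{loc}$, which embeds compactly in $L^2_{loc}$. So $VG(\lambda):L^1\to X$ is compact. It is Lipschitz in $\lambda$ by \eqref{lip}.
\end{proof}

\begin{lemma}\label{states}
Let $V\in L^{3/2,1}$.

{\rm(i)} If $\phi\in\M$, then $|\phi|\les\la x\ra^{-1}$. Moreover $\phi\in\E$ if and only if $\int V\phi=0$, and in that case $|\phi|\les\la x\ra^{-2}$.

{\rm(ii)} $\M$ has finite dimension, and $-\la V\phi,\overline\psi\ra$ is an inner product on it.

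{\rm(iii)} If $\phi,\psi\in\E$, then $D_2V\phi\in L^\infty$ and $\la D_2V\phi,V\psi\ra=-\la\phi,\psi\ra$.
\end{lemma}

\begin{proof}
(i) Let $k_m$, $m=0,1$, be the operator with kernel $\frac1{4\pi}\big(\frac1{|x-y|}-\frac m{\la x\ra}\big)$. Then $|k_m(x,y)|\le\la y\ra^m\la x\ra^{-m}|x-y|^{-1}$. Since $\la x\ra\le\la y\ra+|x-y|$,
$$
\la x\ra^n|k_m(x,y)|\la y\ra^{-n}\le|x-y|^{-1}+|y|^{-1},\qquad n=m,\ m+1.
$$
Split $V=V_1+V_2$, with $V_1\in C_c$ and $\|V_2\|_{3/2,1}$ so small that $k_mV_2$ is a strict contraction on $\la x\ra^{-n}L^\infty$ for both values of $n$. Suppose that $\phi\in\la x\ra^{-m}L^\infty$ and $\phi=-k_mV\phi$. Then
$$
\phi=-(I+k_mV_2)^{-1}k_mV_1\phi\in\la x\ra^{-m-1}L^\infty .
$$
This applies to every $\phi\in\M$ with $m=0$, and gives $V\phi\in X$. If $\int V\phi=0$, it applies again with $m=1$, and gives $|\phi|\les\la x\ra^{-2}$, so $\phi\in L^2$. Conversely, if $\phi\in L^2$, the continuous function $\widehat{V\phi}=-|\xi|^2\widehat\phi$ must vanish at $0$.

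(ii) Multiplication by $V$ maps $\M$ injectively into the kernel of $I+VD_0$ in $X$, which has finite dimension by Lemma \ref{compact}. Also
$$
-\la V\phi,\overline\phi\ra=\la D_0V\phi,V\overline\phi\ra=(2\pi)^{-3}\int|\xi|^{-2}|\widehat{V\phi}|^2\,d\xi .
$$

(iii) By (i), $\la x\ra V\phi\in L^1$. So $8\pi D_2V\phi(x)=\int(|x-z|-|x|)V\phi(z)\,dz$ is bounded. For $\kappa>0$, Plancherel's identity gives
$$
\kappa^{-2}\la(D_0-G(i\kappa))V\phi,V\psi\ra=(2\pi)^{-3}\int\frac{|\xi|^2}{|\xi|^2+\kappa^2}\,\widehat\phi(\xi)\widehat\psi(-\xi)\,d\xi .
$$
As $\int V\phi=0$, the kernel on the left can be replaced by $(1-e^{-\kappa r}-\kappa r)/(4\pi\kappa^2r)$, where $r=|x-y|$. This is bounded by $r/8\pi$ and tends to $-r/8\pi$ as $\kappa\to0$. Dominated convergence gives the claim.
\end{proof}

Fix a real $L^2$-orthonormal basis $\phi_1,\dots,\phi_N$ of $\E$. By (i), $\E$ has codimension at most one in $\M$. If $\psi$ is a real resonance, then by (iii)
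$$
\phi_0=\psi+\sum_{j\ge1}\la V\psi,D_2V\phi_j\ra\phi_j
$$
is the only element of $\psi+\E$ that satisfies \eqref{canon}. From now on $j,k$ run over $0,\dots,N$. The index $0$, and all terms containing $a$, are dropped if there is no resonance. Put
$$
w_j=V\phi_j,\qquad m_0=0,\qquad m_j=1\quad(j\ge1).
$$
By (i),
\begin{equation}\label{mom}
\la x\ra^{m_j}w_j\in X,\qquad\text{and under \eqref{D}}\quad\la x\ra^{m_j+2}w_j\in X.
\end{equation}

The matrix $b_{jk}=-\la w_j,\phi_k\ra$ is positive definite by (ii). Define
$$
K=\sum_{j,k}(b^{-1})_{jk}\,w_j\otimes w_k,\qquad\tV=V+K,\qquad\tH=-\Delta+\tV .
$$
The operator $\tV$ is symmetric and has the mapping properties of $V$ in \eqref{maps}. The form $K$ is compact on $H^1$, so $\tH$ is self-adjoint. Since $K\phi_j=-w_j$, we have
\begin{equation}\label{kill}
\tV\phi_j=0,\qquad D_0w_j=-\phi_j .
\end{equation}
Below, $U$ stands for either $V$ or $\tV$.

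\begin{lemma}\label{inv}
The operator $I+UG(\lambda)$ is invertible on $X$ and on $L^1$ if $U=V$ and $\lambda\in\R\setminus\{0\}$, or if $U=\tV$ and $\lambda=0$.
\end{lemma}

\begin{proof}
Lemma \ref{compact} also holds for $\tV$. So it suffices to prove injectivity on $X$: the operator is then invertible on $X$, its closed range in $L^1$ is dense, and the Fredholm alternative applies on $L^1$. Let $f\in X$ satisfy $f=-Uu$, where $u=G(\lambda)f\in Y$.

In the first case $\la u,\overline f\ra=-\int V|u|^2$ is real. Put $u_\epsilon=G(\lambda+i\epsilon)f\in H^1$. By \eqref{lip},
$$
2|\lambda|\epsilon\|u_\epsilon\|_2^2=|\im\la u_\epsilon,\overline f\ra|=|\im\la u_\epsilon-u,\overline f\ra|\le\epsilon\|f\|_1^2/4\pi .
$$
Fatou's lemma gives $u\in L^2$. Then $(-\Delta-\lambda^2)u=f\in H^{-1}$ gives $u\in H^1$, and $u=0$ by Theorem \ref{IJ}.

In the second case, \eqref{kill} gives $\la w_j,u\ra=-\la\phi_j,f\ra=\la\tV\phi_j,u\ra=0$ for all $j$. Hence $Ku=0$, so $u\in\M$, and $u=0$ by Lemma \ref{states}(ii).
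\end{proof}

Wherever the inverse exists on $X$ and $L^1$, put
$$
W_U(\lambda)=(I+UG(\lambda))^{-1},\qquad R_U(\lambda)=G(\lambda)W_U(\lambda),
$$
and abbreviate $W=W_{\tV}$, $\tR=R_{\tV}$. These operators are continuous in $\lambda$. If $\im\lambda>0$, $\lambda^2\notin\R$ and $f\in X\cap L^2$, then $R_U(\lambda)f$ lies in $H^1$ and equals $(-\Delta+U-\lambda^2)^{-1}f$.

Let $f,g\in X$. Substituting $f=(I+UG(\lambda))W_U(\lambda)f$, and likewise for $g$ at $\mu$, gives
$$
\la R_U(\lambda)f,g\ra-\la f,R_U(\mu)g\ra=\la(G(\lambda)-G(\mu))W_U(\lambda)f,W_U(\mu)g\ra .
$$
Taking $\mu=\lambda$ shows that $R_U$ is symmetric. Letting $\mu\to\lambda$, and using \eqref{lip}, shows that $\la R_Uf,g\ra$ is $C^1$ in real $\lambda$, with
\begin{equation}\label{der}
\la R_Uf,g\ra'=\la G'W_Uf,W_Ug\ra .
\end{equation}
Finally $W_V-W=W_VKGW$, so
\begin{equation}\label{res}
R_V-\tR=R_VK\tR .
\end{equation}

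\subsection{Wiener spaces}
Let $\B$ be the algebra of functions $\rho(\lambda)=\int e^{i\lambda s}d\nu(s)$, where $\nu$ is a finite measure on $\R$, normed by the total variation of $\nu$. Let $A$ be the ideal for which $\nu\in L^1$. For closed $J\subset\R$, let $A(J)$ be the algebra of restrictions of $A$ to $J$, with the quotient norm. Elements of $\B$ act on $A(J)$ by multiplication.

If $J$ is a compact interval, $A(J)$ contains the restrictions of $\B$ and of smooth functions, and we put $A^1(J)=\{\rho\in C^1(J)\mid\rho,\rho'\in A(J)\}$. Wiener's lemma \cite[Chapter VIII]{Kat} says that $1/\rho\in A(J)$ if $\rho\in A(J)$ has no zeros. Consequently a pointwise invertible matrix over $A(J)$, or over $A^1(J)$, has its inverse over the same algebra.

We write $L^1_J$, $L^{3,\infty}_J$, $L^\infty_J$ for the corresponding spaces of $A(J)$-valued functions of $x$. The kernels of $G$ and $G'$ have $\B$-norms $(4\pi|x-y|)^{-1}$ and $(4\pi)^{-1}$. Hence the bounds \eqref{maps} hold for $G$ and $U$ on $A(J)$-valued functions, and $G':L^1_J\to L^\infty_J$ is bounded, uniformly in $J$. The pairing $\la\cdot,\cdot\ra$ now takes values in $A(J)$. Any bounded operator on $L^1$ extends to $L^1_J$ with the same norm, as one sees on simple functions.

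Time decay will come from the functional
$$
\I_t[\rho]=\lim_{\epsilon\downarrow0}\frac1{\pi i}\;{\rm p.v.}\!\int_\R e^{-(\epsilon+it)\lambda^2}\lambda\rho(\lambda)\,d\lambda ,
$$
which vanishes on even functions. The Gaussian integral gives
\begin{equation}\label{half}
\I_t[\rho]=\omega_t\int e^{is^2/4t}d\nu(s)\qquad\text{if }\ \lambda\rho(\lambda)=\int e^{i\lambda s}d\nu(s).
\end{equation}
Integrating by parts first, we get
\begin{equation}\label{three}
|\I_t[\rho]|\le t^{-3/2}\|\rho'\|_\B\qquad\text{if }\rho\in C^1(\R).
\end{equation}

We also need the Taylor remainders of the free resolvent,
$$
E_n(\lambda)=\lambda^{-n}\Big(G(\lambda)-\sum_{m<n}(i\lambda)^mD_m\Big),\qquad n\geq0,
$$
and the functions
$$
d_j=(G-D_0)w_j,\qquad v_j=\lambda^{-m_j}d_j,\qquad e_j=\lambda^{-m_j-1}d_j .
$$
Since $D_1w_j=0$ for $j\ge1$, we have $e_j=E_{m_j+1}w_j$ for all $j$. Also $v_0=Gw_0+\phi_0$, and $v_j=E_1w_j$ for $j\ge1$.

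\begin{lemma}\label{taylor}
Let $n=m_j+m_k+1$.

{\rm(i)} The $\B$-norms of $e_j$, $v_j$ and $v_j'$ are bounded functions of $x$, and that of $v_j$ is also in $L^{3,\infty}$. Moreover $\la E_nw_j,w_k\ra\in\B$.

{\rm(ii)} Under \eqref{D}, $\|e_j'(\cdot,x)\|_\B\les\la x\ra$, and both $\la E_{n+1}w_j,w_k\ra$ and its derivative are in $\B$.
\end{lemma}

\begin{proof}
Let $r=|x|$ and $l\in\{0,1\}$. For $q\ge1$, Taylor's formula gives
\begin{equation}\label{Eq}
E_q(\lambda,x)=\frac{i^qr^{q-1}}{4\pi(q-1)!}\int_0^1(1-\theta)^{q-1}e^{i\lambda\theta r}d\theta .
\end{equation}
So $\|\partial_\lambda^lE_q\|_\B\les r^{q+l-1}$, and this also holds for $q=0$. From the definition, $\partial_rE_q=iE_{q-1}-E_q/r$. Therefore
$$
\|\partial_\lambda^l\nabla_x^mE_q(\cdot,x)\|_\B\les|x|^{q+l-m-1},\qquad m\le\min(q,2).
$$

Let $\nu_0=|w_0|\,dz$. For $j\ge1$, let $\nu_j$ be the image of the measure $|z||w_j(z)|\,dz\,d\theta$ on $\R^3\times[0,1]$ under $(z,\theta)\mapsto\theta z$. By \eqref{mom} each $\nu_j$ is finite, and under \eqref{D} it has a finite second moment. For $j\ge1$, the identity $\int w_j=0$ gives
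$$
E_qw_j(x)=-\int\!\!\int_0^1z\cdot\nabla E_q(x-\theta z)\,w_j(z)\,d\theta\,dz .
$$
Using this in each variable that carries an eigenfunction, we obtain
\begin{align*}
\|\partial_\lambda^lE_qw_j(x)\|_\B&\les\int|x-z|^{q+l-m_j-1}d\nu_j(z),&&q\ge m_j,\\
\|\partial_\lambda^l\la E_qw_j,w_k\ra\|_\B&\les\iint|z-y|^{q+l-n}\,d\nu_j(z)\,d\nu_k(y),&&q\ge n.
\end{align*}
In the cases stated in the lemma, the original integrals converge absolutely for each $\lambda\ne0$, by \eqref{mom} and the bound $|E_q(\lambda,x)|\le C_\lambda\la x\ra^{q-2}$ for $q\geq1$. The values at $\lambda=0$ are defined by continuity.

In the first estimate the exponent is $-1$ for $v_j$, it is $0$ for $v_j'$ and $e_j$, and it is $1$ for $e_j'$. In the second it is $0$ for (i), and $1$ or $2$ for (ii). It remains to note that $|x|^{-1}*\nu_j\in L^{3,\infty}$, and that $\|v_j\|_\B$ is bounded, by $w_0\in L^{3/2,1}$ if $j=0$ and by $\|E_1\|_\B\les1$ if $j\ge1$.
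\end{proof}

\subsection{Regular points and regular Hamiltonians}\label{reg}

\begin{lemma}\label{wiener}
$W_U$ is bounded on $L^1_J$ in each of the following cases.

{\rm(i)} $J=[\lambda_0-\delta,\lambda_0+\delta]$, where $(U,\lambda_0)$ is as in Lemma \ref{inv} and $\delta$ is small.

{\rm(ii)} $U=V$ and $J=\{|\lambda|\ge L\}$, where $L$ is large.
\end{lemma}

\begin{proof}
(i) Take $\eta\in C_c^\infty$ equal to $1$ on $[-1,1]$. Then
$$
\|\eta(\lambda/\delta)(e^{i\lambda r}-1)\|_A\les\|\widehat\eta(\cdot-\delta r)-\widehat\eta\|_1\les\min(1,\delta r).
$$
So the kernel of $G-G(\lambda_0)$ has $A(J)$-norm $\les\min(\delta,|x-y|^{-1})$. For any $V_1\in C_c$, the norm of $U(G-G(\lambda_0))$ on $L^1_J$ is therefore
$$
\les\delta(1+\|V_1\|_1)+\|V-V_1\|_{3/2,1}.
$$
Thus this norm tends to $0$ with $\delta$, and a Neumann series about $I+UG(\lambda_0)$ converges.

(ii) Let $T=VG$. Since $(I+T)(I-T+T^2)=I+T^3$, it suffices to show that $\|T^3\|\to0$ on $L^1_J$ as $L\to\infty$. We have $\|T\|\les\|V\|_{3/2,1}$ uniformly in $L$, so we may assume $V\in C_c$. The kernel of $GVG$ is
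$$
k(\lambda,x,y)=\int\frac{e^{i\lambda(|x-z|+|z-y|)}V(z)}{16\pi^2|x-z||z-y|}\,dz .
$$
The phase has nonzero $z$-gradient off the segment $[x,y]$, so it maps absolutely continuous measures to absolutely continuous measures. Thus $k(\cdot,x,y)\in A$, with norm bounded in $x$ and $y$. Compactly supported functions are dense in $A$, so $\kappa_L(x,y)=\|k(\cdot,x,y)\|_{A(J)}\to0$ for all $x,y$. By Cauchy--Schwarz and dominated convergence,
$$
\|T^3\|\le\sup_y\iint\frac{|V(x)|\,\kappa_L(x,z)\,|V(z)|}{4\pi|z-y|}\,dx\,dz\les\|\kappa_L\|_{L^2(\supp V\times\supp V)}\to0.\qedhere
$$
\end{proof}

Let $J_0=[-\delta,\delta]$ be so small that $W$ exists on $J_0$ and is bounded on $L^1_{J_0}$. We will shrink $J_0$ once more in Lemma \ref{matrix}. Let $\chi\in C_c^\infty(-\delta,\delta)$ be even and equal to $1$ near $0$. From now on $f,g\in X\cap L^2$; the estimates extend to general data by density.

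\begin{proposition}\label{regular}
There are operators $Z_1(t)$ such that
\begin{equation}\label{split}
\la e^{-itH}P_cf,g\ra=\la Z_1(t)f,g\ra+\I_t\big[\chi\la(R_V-\tR)f,g\ra\big]
\end{equation}
and $\|Z_1(t)\|_{L^p\to L^{p'}}\les t^{-\frac32(\frac1p-\frac1{p'})}$ for $1\le p\le2$.
\end{proposition}

\begin{proof}
Define
$$
Z_1(t)=e^{-itH}\big(1-\chi(\sqrt H)\big)P_c+e^{-it\tH}\chi\big(\sqrt{\tH}\big)1_{(0,\infty)}(\tH).
$$
This is uniformly bounded on $L^2$. By Stone's formula,
$$
\la e^{-itH}P_cf,g\ra=\I_t[\la R_Vf,g\ra],\qquad\la Z_1(t)f,g\ra=\I_t[\rho],
$$
where $\rho=(1-\chi)\la R_Vf,g\ra+\chi\la\tR f,g\ra$. This gives \eqref{split}. By \eqref{three} and the Riesz--Thorin theorem, it remains to show $\|\rho'\|_\B\les\|f\|_1\|g\|_1$. By \eqref{der} and \eqref{res},
\begin{align*}
\rho'={}&(1-\chi)\la G'W_Vf,W_Vg\ra+\chi\la G'Wf,Wg\ra\\
&-\chi'\sum_{j,k}(b^{-1})_{jk}\la Gw_j,Wf\ra\la Gw_k,W_Vg\ra .
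\end{align*}
Cover $\supp(1-\chi)$ by the interiors of finitely many sets $J$ from Lemma \ref{wiener}, with $U=V$, and take a subordinate smooth partition of unity. Since $G':L^1_J\to L^\infty_J$ and $Gw_j\in L^\infty_J$, every compactly supported piece of $\rho'$ has the required bound.

On the unbounded piece, constants do not belong to $A(J)$. There we apply the same estimate to $e^{-\epsilon\lambda^2}f$ and $e^{-\epsilon\lambda^2}g$. As $\|e^{-\epsilon\lambda^2}\|_A=1$, the bound is uniform in $\epsilon$. It passes to the limit in $\B$ by weak-$*$ compactness of measures.
\end{proof}

If $H$ is generic, then $K=0$ and the proof of Theorem \ref{main} is complete.

\subsection{Exceptional Hamiltonians of all three kinds}
In this section $\lambda\in J_0$. Put
$$
u_j=\tR w_j,\qquad F_{jk}=b_{jk}-\la u_j,w_k\ra .
$$
Regard $w$ and $u$ as row vectors. Applying \eqref{res} to $w$ gives $R_Vw\,b^{-1}F=u$. Substituting this back in \eqref{res} gives Krein's formula: if $\lambda\ne0$ and $F(\lambda)$ is invertible, then
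\begin{equation}\label{krein}
\la(R_V-\tR)f,g\ra=\sum_{j,k}(F^{-1})_{jk}\la u_j,g\ra\la u_k,f\ra .
\end{equation}

We have $Gw_j=-\phi_j+d_j$, so \eqref{kill} gives $\tV Gw_j=\tV d_j$, and hence $Ww_j=w_j-W\tV d_j$. It also gives $\la\phi_j,Wf\ra=\la\phi_j,f\ra$, because $Wf-f=-\tV GWf$. Together with $\la u_j,f\ra=\la Gw_j,Wf\ra$, these identities yield
\begin{align}
u_j&=-\phi_j+(I-GW\tV)d_j,\label{u1}\\
\la u_j,f\ra&=-\la\phi_j,f\ra+\la d_j,Wf\ra,\label{u2}\\
F_{jk}&=-\la d_j,w_k\ra+\la d_j,W\tV d_k\ra.\label{F}
\end{align}

Let $\Pi=\diag(m_j)$ and $\Lambda=\diag(\lambda^{m_j+1})$. Under \eqref{D}, let $B_{jk}=\la D_3w_j,w_k\ra$ for $j,k\ge1$, and $B_{jk}=0$ otherwise.

\begin{lemma}\label{expand}
{\rm(i)} For any $V\in L^{3/2,1}$,
\begin{gather*}
\la u_j,f\ra=-\la\phi_j,f\ra+\lambda^{m_j}\alpha_j,\qquad\|\alpha_j\|_{A(J_0)}\les\|f\|_{3/2,1},\\
F_{jk}=-\lambda^2\Pi_{jk}+\lambda^{m_j+m_k+1}\Gamma_{jk},\qquad\Gamma_{jk}\in A(J_0),\qquad\Gamma_{00}(0)=1/a .
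\end{gather*}

{\rm(ii)} Under \eqref{D},
\begin{gather*}
\la u_j,f\ra=-\la\phi_j,f\ra+\lambda^{m_j}\la v_j,f\ra+\lambda^{m_j+1}\beta_j,\qquad\|\beta_j\|_{A^1(J_0)}\les\|f\|_1,\\
F=F_0+\Lambda\Gamma_1\Lambda,\qquad F_0=\lambda a^{-1}(I-\Pi)-\lambda^2\Pi+i\lambda^3B,
\end{gather*}
where the entries of $\Gamma_1$ are in $A^1(J_0)$.
\end{lemma}

\begin{proof}
Let $n=m_j+m_k+1$. We will use, with $q=n$ or $q=n+1$, the expansion
\begin{equation}\label{dw}
\la d_j,w_k\ra=\sum_{1\le m<q}(i\lambda)^m\la D_mw_j,w_k\ra+\lambda^q\la E_qw_j,w_k\ra .
\end{equation}
The coefficient with $m=1$ vanishes unless $j=k=0$, when $i\la D_1w_0,w_0\ra=-1/a$. The coefficient with $m=2$ is $\la D_2w_j,w_k\ra=-\delta_{jk}$ if $j,k\ge1$, by Lemma \ref{states}(iii). It vanishes if exactly one index is $0$, by \eqref{canon}.

(i) By Lemma \ref{taylor}, $v_j\in L^{3,\infty}_{J_0}$ and $e_j\in L^\infty_{J_0}$. The operator $W\tV$ maps $L^{3,\infty}_{J_0}$ to $L^1_{J_0}$, and $G$ maps back. So \eqref{u1} gives the first claim. By \eqref{F} and \eqref{dw} with $q=n$, the second holds with
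$$
\Gamma_{jk}=-\la E_nw_j,w_k\ra+\la e_j,W\tV v_k\ra\in A(J_0).
$$
Since $v_0(0)=0$ and $E_1(0)=iD_1$, we get $\Gamma_{00}(0)=1/a$.

(ii) Now $\la x\ra V$ and $\la x\ra w_j$ belong to $X$. Hence $\la x\ra\tV$ maps $L^\infty$ and $L^{3,\infty}$ to $L^1$, and $\tV$ maps $\la x\ra L^\infty$ to $L^1$. The same holds for $A(J_0)$-valued functions. In particular $W$ is strongly $C^1$ on $L^1$, and $W'=-W\tV G'W$ is bounded on $L^1_{J_0}$.

Since $e_j$ and $\la x\ra^{-1}e_j'$ lie in $L^\infty_{J_0}$, the Leibniz rule gives
$$
\|\la e_j,h\ra\|_{A^1(J_0)}\les\|\la x\ra h\|_{L^1_{J_0}}+\|h'\|_{L^1_{J_0}} .
$$
We apply this twice. For $h=Wf-f=-\tV GWf$ we have $h'=W'f$, so the right side is $\les\|f\|_1$. By \eqref{u2}, this proves the first claim, with $\beta_j=\la e_j,h\ra$. For $h=W\tV e_k$ we have
$$
h=\tV e_k-\tV GW\tV e_k,\qquad h'=W'\tV e_k+W\tV e_k',
$$
so the right side is finite. By \eqref{F}, \eqref{dw} with $q=n+1$, and Lemma \ref{taylor}(ii), the second claim holds with
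$$
(\Gamma_1)_{jk}=-\la E_{n+1}w_j,w_k\ra+\la e_j,W\tV e_k\ra .\qedhere
$$
\end{proof}

\begin{lemma}\label{matrix}
If $J_0$ is small enough, $F$ is invertible on $J_0\setminus\{0\}$, and $\lambda(F^{-1}+\lambda^{-2}\Pi)$ has entries in $A(J_0)$. Under \eqref{D}, $F^{-1}-F_1$ has entries in $A^1(J_0)$, where
$$
F_1=a\lambda^{-1}(I-\Pi)-\lambda^{-2}\Pi-i\lambda^{-1}B .
$$
\end{lemma}

\begin{proof}
By Lemma \ref{expand}(i),
$$
M:=\Lambda^{-1}F=-\Pi+\Gamma(I-\Pi)+\lambda\Gamma\Pi .
$$
The matrix $M(0)$ is triangular, with diagonal $1/a,-1,\dots,-1$. So $M$ is invertible on a small $J_0$, and $M^{-1}$ has entries in $A(J_0)$ by Wiener's lemma. From $M\Pi=-\Pi+\lambda\Gamma\Pi$ we get $M^{-1}\Pi=-\Pi+\lambda M^{-1}\Gamma\Pi$. Hence
$$
F^{-1}=M^{-1}\Lambda^{-1}=-\lambda^{-2}\Pi+\lambda^{-1}M^{-1}(I-\Pi+\Gamma\Pi).
$$
Under \eqref{D}, $M=\Lambda^{-1}F_0+\Gamma_1\Lambda$ has entries in $A^1(J_0)$, and so does $M^{-1}$. Since $F_0F_1=I+\lambda^2B^2$,
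$$
F^{-1}-F_1=M^{-1}\Lambda^{-1}(I-FF_1)=-M^{-1}(B^2+\Gamma_1\Lambda F_1).
$$
This proves the last claim, because $\Lambda F_1$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Insert Lemma \ref{expand}(i) and Lemma \ref{matrix} in \eqref{krein}. This gives
$$
\la(R_V-\tR)f,g\ra=-\lambda^{-2}\la P_0f,g\ra+\lambda^{-1}\gamma,\qquad\|\gamma\|_{A(J_0)}\les\|f\|_{3/2,1}\|g\|_{3/2,1}.
$$
The first term is even in $\lambda$, so it contributes nothing to \eqref{split}. By \eqref{half}, the second contributes $O(t^{-1/2}\|f\|_{3/2,1}\|g\|_{3/2,1})$. Together with Proposition \ref{regular} at $p=3/2$, this gives the bound from $L^{3/2,1}$ to $L^{3,\infty}$. Real interpolation with the $L^2$ bound \cite[Chapter 5]{BeLo} gives the range $3/2<p\le2$, since $L^{p',p}\subset L^{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{taylor}(i), $\la v_j,f\ra$ and its derivative have $\B$-norm $\les\|f\|_1$. Insert Lemma \ref{expand}(ii) and Lemma \ref{matrix} in \eqref{krein}, and recall that $v_0-\phi_0=Gw_0$. We obtain
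$$
\la(R_V-\tR)f,g\ra=-\lambda^{-2}\la P_0f,g\ra+\lambda^{-1}\la\Theta f,g\ra+\gamma,
$$
where $\|\gamma\|_{A^1(J_0)}\les\|f\|_1\|g\|_1$ and
$$
\Theta(\lambda)=a\,Gw_0\otimes Gw_0-iP_0VD_3VP_0+\sum_{j\ge1}(v_j\otimes\phi_j+\phi_j\otimes v_j).
$$
The even term again drops out of \eqref{split}. The function $(1-\chi)/\lambda$ and its derivative belong to $H^1(\R)\subset A$. So \eqref{three} applies to $\chi\gamma$ and to $(1-\chi)\lambda^{-1}\la\Theta f,g\ra$. It follows that
$$
\la e^{-itH}P_cf,g\ra=\I_t[\lambda^{-1}\la\Theta f,g\ra]+O(t^{-3/2}\|f\|_1\|g\|_1).
$$
We evaluate the kernels of the three terms of $\Theta$ by \eqref{half}.

With $r_1=|x-z_1|$ and $r_2=|y-z_2|$, the first term gives
$$
\omega_t\,a\iint e^{i(r_1+r_2)^2/4t}\,\frac{w_0(z_1)\,w_0(z_2)}{16\pi^2r_1r_2}\,dz_1\,dz_2 .
$$
Replacing $(r_1+r_2)^2$ by $|x|^2+|y|^2$ turns this into the kernel of $R(t)$. Since
$$
\big|(r_1+r_2)^2-|x|^2-|y|^2\big|\le2r_1r_2+|z_1|(2r_1+|z_1|)+|z_2|(2r_2+|z_2|),
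$$
the error is bounded by a constant times
$$
t^{-3/2}\Big(\sup_x\int\big(1+|x-z|^{-1}\big)\la z\ra^2|w_0(z)|\,dz\Big)^2 .
$$
The supremum is finite by \eqref{mom}.

The second term is constant in $\lambda$ and gives $-i\omega_tP_0VD_3VP_0$.

For the third, let $h_t(r)=\int_0^1e^{i\theta^2r^2/4t}d\theta$. By \eqref{Eq},
$$
\I_t[\lambda^{-1}v_j(\lambda,x)]=\frac{i\omega_t}{4\pi}\int h_t(|x-z|)\,w_j(z)\,dz,\qquad j\ge1.
$$
We have $\partial_r(rh_t)=e^{ir^2/4t}$, so $i\partial_rh_t(|x|)=\mu_t(x)$. Differentiating under the integral gives $|\partial_rh_t|\le r/6t$. Differentiating the identity for $\partial_r(rh_t)$ once more then gives $|\partial_r^2h_t|\le1/t$. Therefore
$$
h_t(|x-z|)=h_t(|x|)+\partial_rh_t(|x|)\big(|x-z|-|x|\big)+O(|z|^2/t).
$$
Since $\int w_j=0$ and $|z|^2w_j\in L^1$, we have, uniformly in $x$,
\begin{align*}
\I_t[\lambda^{-1}v_j(\lambda,x)]&=\omega_t\mu_t(x)\int\frac{|x-z|}{4\pi}\,w_j(z)\,dz+O(t^{-3/2})\\
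&=2\omega_t\mu_t(x)D_2w_j(x)+O(t^{-3/2}).
\end{align*}
Thus the second and third terms give $S(t)$, and $\|Z(t)\|_{L^1\to L^\infty}\les t^{-3/2}$.

Finally, $|\phi_j|$, $|\mu_t|$ and $|\mu_tD_2w_j|$ for $j\geq1$ are all $\les|x|^{-1}$ uniformly in $t$, and so is $|\zeta_t|$. Hence $R(t)$ and $S(t)$ map $L^{3/2,1}$ to $L^{3,\infty}$ with norm $\les t^{-1/2}$. By (a), so does $Z(t)$. Real interpolation gives the range $1<p<3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $j\ge1$ let $q_j=\int z\,w_j(z)\,dz\in\R^3$. Write $\hat x=x/|x|$. We have
$$
|x-z|-|x|+\hat x\cdot z=\frac{|z|^2+(|x-z|-|x|)\,\hat x\cdot z}{|x-z|+|x|}=O\Big(\frac{|z|^2}{|x|}\Big).
$$
Using this, and expanding $|x-y|^2$ in the definition of $B_{jk}$, we get
\begin{equation}\label{dip}
D_2w_j(x)=-\frac{\hat x\cdot q_j}{8\pi}+O(|x|^{-1}),\qquad B_{jk}=-\frac{q_j\cdot q_k}{12\pi}.
\end{equation}
If $\phi_j\in L^1$, then $|\widehat{w_j}(\xi)|\le|\xi|^2\|\phi_j\|_1$, so $q_j=0$. When all $q_j$ vanish, $B=0$, and $|\mu_tD_2w_j|\les1/t$ because $|\mu_t(x)|\le|x|/6t$. So each term of $S(t)$ maps $L^1$ to $L^\infty$ with norm $\les t^{-3/2}$. By the same interpolation as above, $S(t)$ can be absorbed in $Z(t)$.
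\end{proof}

\subsection{The coefficient in $S(t)$}
Let $S_1(t)$ be defined as $S(t)$ is in \eqref{RS}, but without the two factors $2$. This is the operator printed in \cite{Bec}.

\begin{proposition}\label{coef}
Assume \eqref{D}. Theorem \ref{main}{\rm(b)} holds with $S_1(t)$ in place of $S(t)$ if and only if $q_j=0$ for all $j\ge1$. This condition fails for some $V\in C_c^\infty$.
\end{proposition}

\begin{proof}
If all $q_j$ vanish, the preceding proof shows that both $S(t)$ and $S_1(t)$ can be absorbed in $Z(t)$. In general, $S(t)-S_1(t)$ has the continuous kernel
$$
\omega_t\sum_{j\ge1}\big((\mu_tD_2w_j)(x)\,\phi_j(y)+\phi_j(x)\,(\mu_tD_2w_j)(y)\big).
$$
Fix $y$ and $\xi\ne0$, and put $x=\sqrt t\,\xi$. Then $\mu_t(x)=t^{-1/2}\mu_1(\xi)$. By \eqref{dip}, as $t\to\infty$ the kernel equals
$$
-\frac{\omega_1\mu_1(\xi)}{8\pi t}\sum_{j\ge1}(\hat\xi\cdot q_j)\,\phi_j(y)+o(t^{-1}).
$$
The $\phi_j$ are linearly independent, and $\mu_1(\xi)\sim-|\xi|/6$ as $\xi\to0$. So if some $q_j\ne0$, the leading term is nonzero for suitable $\xi$ and $y$. Then $\|S(t)-S_1(t)\|_{L^1\to L^\infty}\gtrsim t^{-1}$ for large $t$, and $S_1(t)$ cannot satisfy (b) at $p=1$.

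For an example, let $\varrho(r)>0$ be smooth, constant near $0$, and equal to $r^{-3}$ for $r\ge1$. Put
$$
V=\frac{\partial_r(r^4\partial_r\varrho)}{r^4\varrho}\in C_c^\infty,\qquad\psi=x_1\varrho(|x|).
$$
Then $\Delta\psi=V\psi$ and $\psi\in\E$, while
$$
\int x_1V\psi\,dx=\frac{4\pi}3\int_0^\infty\partial_r(r^4\partial_r\varrho)\,dr=-4\pi\ne0.\qedhere
$$
\end{proof}

\begin{thebibliography}{BeGo}

\bibitem[Bec]{Bec} M.\ Beceanu, \emph{Dispersive estimates in $\R^3$ with threshold eigenstates and resonances}, Anal.\ PDE 9 (2016), no.\ 4, pp.\ 813--858.

\bibitem[BeGo]{BeGo} M.\ Beceanu, M.\ Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm.\ Math.\ Phys.\ 314 (2012), pp.\ 471--481.

\bibitem[BeL\"o]{BeLo} J.\ Bergh, J.\ L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem[CHZ]{CHZ} H.\ Cheng, S.\ Huang, Q.\ Zheng, \emph{Dispersive estimates for the Schr\"odinger equation with finite rank perturbations}, arXiv:2209.08965.

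\bibitem[ErSc]{ErSc} M.\ B.\ Erdo\u gan, W.\ Schlag, \emph{Dispersive estimates for Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at zero energy in dimension three: I}, Dyn.\ Partial Differ.\ Equ.\ 1 (2004), pp.\ 359--379.

\bibitem[Gol1]{Gol1} M.\ Goldberg, \emph{Dispersive bounds for the three-dimensional Schr\"odinger equation with almost critical potentials}, Geom.\ Funct.\ Anal.\ 16 (2006), pp.\ 517--536.

\bibitem[Gol2]{Gol2} M.\ Goldberg, \emph{A dispersive bound for three-dimensional Schr\"odinger operators with zero energy eigenvalues}, Comm.\ Partial Differential Equations 35 (2010), pp.\ 1610--1634.

\bibitem[Gol3]{Gol3} M.\ Goldberg, \emph{Dispersive estimates for Schr\"odinger operators with measure-valued potentials in $\R^3$}, arXiv:1108.0948.

\bibitem[GoSc]{GoSc} M.\ Goldberg, W.\ Schlag, \emph{A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials}, Int.\ Math.\ Res.\ Not.\ 2004, no.\ 75, pp.\ 4049--4071.

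\bibitem[Gra]{Gra} V.\ Grasselli, \emph{On the definition of zero resonances for the Schr\"odinger operator with optimal scaling potentials}, Osaka J.\ Math.\ 62 (2025), pp.\ 123--144.

\bibitem[IoJe]{IoJe} A.\ D.\ Ionescu, D.\ Jerison, \emph{On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials}, Geom.\ Funct.\ Anal.\ 13 (2003), pp.\ 1029--1081.

\bibitem[JeKa]{JeKa} A.\ Jensen, T.\ Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math.\ J.\ 46 (1979), pp.\ 583--611.

\bibitem[JeNe]{JeNe} A.\ Jensen, G.\ Nenciu, \emph{A unified approach to resolvent expansions at thresholds}, Rev.\ Math.\ Phys.\ 13 (2001), pp.\ 717--754.

\bibitem[JSS]{JSS} J.-L.\ Journ\'e, A.\ Soffer, C.\ D.\ Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm.\ Pure Appl.\ Math.\ 44 (1991), pp.\ 573--604.

\bibitem[Kat]{Kat} Y.\ Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

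\bibitem[Mur]{Mur} M.\ Murata, \emph{Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J.\ Funct.\ Anal.\ 49 (1982), pp.\ 10--56.

\bibitem[Rau]{Rau} J.\ Rauch, \emph{Local decay of scattering solutions to Schr\"odinger's equation}, Comm.\ Math.\ Phys.\ 61 (1978), pp.\ 149--168.

\bibitem[Yaj1]{Yaj1} K.\ Yajima, \emph{Dispersive estimates for Schr\"odinger equations with threshold resonance and eigenvalue}, Comm.\ Math.\ Phys.\ 259 (2005), pp.\ 475--509.

\bibitem[Yaj2]{Yaj2} K.\ Yajima, \emph{On wave operators for Schr\"odinger operators with threshold singularities in three dimensions}, arXiv:1606.03575.

\end{thebibliography}
\end{document}
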